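\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Exact critical exponent of sonic horizons in K-essence models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations of the model $K(X)=X+\beta X^2$ indicate that the radius of the first sonic horizon scales with an exponent $\gamma\simeq0.51$, and the transition has been classified as type I. We prove that $\gamma=1/2$ for an open and dense set of the one-parameter families that remain smooth and hyperbolic across the threshold. We then prove that such families exist in the self-gravitating theory. For every $\beta>0$ there is an open set of them in which all solutions are global and disperse, although those just above the threshold form a sonic horizon. In these families the transition is not of type I, and it leads neither to a black hole nor to a loss of hyperbolicity. At fixed $\beta$ the threshold radius can be arbitrarily small.
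\end{abstract}

\section{Introduction}

Scalar fields with a non-linear kinetic term entered cosmology as models of inflation \cite{ADM} and of dark energy \cite{AMS}, under the name of K-essence. Their perturbations propagate on an effective metric that depends on the field. A strong field can therefore create a horizon for sound as well as for light, and it can change the type of its own equation of motion. Gravitational collapse is the natural setting in which to find out how these effects are related.

For a canonical field, Choptuik \cite{Choptuik} discovered that the black hole mass near the threshold $p_*$ of a family of initial data behaves as $(p-p_*)^{0.37}$. In other systems the mass jumps at the threshold. Nearby solutions then stay close to a stationary or periodic solution for a time that diverges logarithmically, a behavior known as type I \cite{GMG}. Collapse of K-essence was simulated in \cite{AGS,LZKM,BLL,BCPB}, where sonic horizons and several kinds of breakdown of the evolution were found. For $K=X+\beta X^2$, Gannouji and Rodr\'iguez Baez \cite{GR} measured the radius $r_S$ of the first sonic horizon and obtained
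\begin{equation}
r_S-r_*\propto(p-p_*)^\gamma,\qquad\gamma\simeq0.51,
\end{equation}
for two families of data and several values of $\beta$. They attributed the non-zero radius $r_*$ to the scale $\beta$ and classified the transition as type I. In their runs hyperbolicity was lost soon after the sonic horizon appeared. We know of no derivation of this law.

Square roots are known in two neighboring problems. Angelopoulos, Kehle and Unger \cite{AKU} proved scaling laws with exponent $1/2$ at the threshold of extremal charged black holes. Within a single spacetime, a newly born pair of marginal surfaces separates as $(t-t_*)^{1/2}$, through a fold \cite{XP,BCO}. The local mechanism below is an elementary tangency akin to this fold, with the parameter $p$ in place of time. The real work is to show that the field equations make it generic, and that it occurs in solutions that can be followed for all time.

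In this paper we prove that
\begin{equation}
r_S=r_*+c_1(p-p_*)^{1/2}+O(p-p_*),\qquad c_1\neq0,
\end{equation}
for generic families that stay smooth and hyperbolic across the threshold (Theorem~\ref{th:law}). We also construct an open set of such families in which every solution disperses (Theorem~\ref{th:exist}). This second result is unconditional. We do not prove that the two particular families of \cite{GR} satisfy the hypotheses of the first one. Sections 2 to 4 give the equations and their characteristic form. Section 5 treats in turn the weak field, strong field and critical regimes, and two technical estimates are left to the appendices.

\section{K-essence}

We work with signature $(-,+,+,+)$, units $G=c=1$, and the action
\begin{equation}
\int\dd^4x\sqrt{-g}\Bigl[\frac{R}{16\pi}+K(X)\Bigr],\qquad K=X+\beta X^2,\qquad X=-\tfrac12\partial_\mu\phi\,\partial^\mu\phi,
\end{equation}
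with $\beta>0$. The stress tensor is $K_{,X}\partial_\mu\phi\,\partial_\nu\phi+Kg_{\mu\nu}$, and the scalar field obeys
\begin{equation}
\tilde g^{\mu\nu}\nabla_\mu\nabla_\nu\phi=0,\qquad\tilde g^{\mu\nu}=K_{,X}g^{\mu\nu}-K_{,XX}\partial^\mu\phi\,\partial^\nu\phi .
\end{equation}
We call a solution \emph{hyperbolic} if $1+6\beta X>0$. This is the branch connected to the vacuum on which $\tilde g$ is Lorentzian. As in \cite{GR}, a \emph{sonic horizon} is a sphere on which $\tilde g^{rr}=0$, where $r$ is the areal radius.

Let us measure lengths in units of an arbitrary scale $\ell$, and $\phi$ in units of $\ell/\sqrt\beta$. This sets $\beta=1$ and replaces $4\pi$ in the Einstein equations by
\begin{equation}\label{kappa}
\kappa=4\pi\ell^2/\beta .
\end{equation}
The value $\kappa=0$ describes K-essence in flat spacetime. Small $\kappa>0$ describes small self-gravitating configurations, for any given $\beta$.

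\section{Model and equations}

We write the metric as $-\alpha^2\dd t^2+a^2\dd r^2+r^2\dd\Omega^2$ and define
\begin{equation}
N=\frac\alpha a,\quad a^{-2}=1-\frac{2m}r,\quad\Pi=\frac{\phi_t}N,\quad\Phi=\phi_r,\quad v=\frac\Pi a,\quad w=\frac\Phi a,\quad\sigma=v^2-w^2=2X .
\end{equation}
The boundary conditions are $m=0$ at the center and $N\to1$, $\phi\to0$ at infinity. Normalizing the lapse at the center instead only relabels the slices, and does not change $r_S$. The constraints are
\begin{equation}\label{con}
m_r=\kappa r^2\rho,\qquad\rho=\tfrac12(1+\sigma)(v^2+w^2)+\tfrac14\sigma^2,\qquad\frac{N_r}N=a^2\Bigl(\frac{2m}{r^2}-\frac\kappa2r\sigma^2\Bigr),
\end{equation}
and the evolution equations are
\begin{equation}\label{evo}
\Phi_t=(N\Pi)_r,\qquad[(1+\sigma)\Pi]_t=\frac1{r^2}[r^2N(1+\sigma)\Phi]_r,\qquad m_t=\kappa r^2N(1+\sigma)vw .
\end{equation}
Sonic horizons are the zeros of
\begin{equation}\label{S}
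S=a^2\tilde g^{rr}=1+v^2-3w^2,\qquad\text{while}\qquad1+3\sigma=S+2v^2 .
\end{equation}
Hence hyperbolicity cannot be lost before a sonic horizon forms, as was noticed in \cite{BLL}. It still holds on the horizon unless $v=0$ there.

We regard $U=(\Pi,\nabla\phi)$ as a field on $\mathbb R^3$, and put $\jb r=(1+r^2)^{1/2}$ and $s=22$. Initial data are smooth, spherically symmetric and hyperbolic, satisfy $2m/r<1$, belong to every Sobolev space $H^j$, and have finite norm
\begin{equation}\label{norm}
\|U\|_{H^s}+\sup r^2|U| .
\end{equation}

For a hyperbolic solution the slices are spacelike for $\tilde g$, whatever the sign of $S$. The constraints make $a$ and $N$ one derivative smoother than $U$ (appendix~\ref{app:con}). The standard energy method \cite{HKM,Majda} therefore applies; see also \cite{Rendall}. It gives a unique local solution in both time directions. The solution continues as long as $\|U\|_{H^s}$ and $a$ are bounded and $1+3\sigma$ stays away from zero. For $\kappa=0$, bounds on $|U|$ and $|\nabla U|$ can replace the $H^s$ bound. On a compact time interval the solution depends continuously on $\kappa$ and on the data in $H^s$, and smoothly on parameters.

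We shall also use the radial Sobolev inequality \cite{Strauss},
\begin{equation}\label{strauss}
\jb r|\nabla^jU|\le C\|U\|_{H^s},\qquad j\le s-2 .
\end{equation}

\section{Characteristics}\label{sec:char}

In this section $\kappa=0$, so that $a=N=1$. Let $D_\pm=\partial_t\pm\partial_r$ and $f_\pm=D_\pm\phi=v\pm w$. Then $\sigma=f_+f_-$, and the field equation reads
\begin{equation}\label{flat}
(1+2\sigma)D_+D_-\phi+\tfrac12f_-^2D_+f_++\tfrac12f_+^2D_-f_-=(1+\sigma)\frac{f_+-f_-}r .
\end{equation}
The function
\begin{equation}
k(\sigma)=\frac1{1+2\sigma+\sqrt{(1+\sigma)(1+3\sigma)}}
\end{equation}
satisfies $1+k^2\sigma^2=2k(1+2\sigma)$ and $(1-k\sigma)^2=2k(1+\sigma)$. Define $E(\sigma)$ by $E'/E=k/(1-k\sigma)$ and $E(0)=1$. The Riemann invariants are
\begin{equation}
I=Ef_-,\qquad J=Ef_+ .
\end{equation}
We shall only need small $\sigma$, although $I$ may be of order one. In that range $(I,J)$ determines $(v,w)$, and $\chi=k/E^2$ is a smooth function of $IJ$. From $k=\frac12-\sigma+O(\sigma^2)$ and $E=1+\frac12\sigma+O(\sigma^2)$ we get
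\begin{equation}\label{chi}
\chi=\tfrac12-\tfrac32IJ+O(I^2J^2).
\end{equation}
Set
\begin{equation}
Z_+=\chi J^2=kf_+^2,\qquad Z_-=\chi I^2=kf_-^2,\qquad L_\pm=D_\pm+Z_\pm D_\mp .
\end{equation}
Multiply (\ref{flat}) by $2k$ and use $\dd I=E(\dd f_-+Z_-\dd f_+)/(1-k\sigma)$, together with the analogous formula for $\dd J$. We find that (\ref{flat}) and $D_+f_-=D_-f_+$ are equivalent to
\begin{equation}\label{RI}
L_+I=L_-J=g,\qquad g=(1-\chi IJ)\frac{J-I}r .
\end{equation}
We call the integral curves of $L_+$ and $L_-$ outgoing and ingoing rays. Their speeds are $\pm(1-Z_\pm)/(1+Z_\pm)$, and
\begin{equation}\label{SZ}
2kS=(1-Z_+)(1-Z_-).
\end{equation}

Where $Z_\pm<1$ we can also use $r$ as the evolution variable. With $\dd_\pm=\partial_r\pm\tau_\pm\partial_t$, the system becomes
\begin{equation}\label{side}
\dd_+I=\Omega_+\frac{J-I}r,\quad\dd_-J=\Omega_-\frac{I-J}r,\qquad\tau_\pm=\frac{1+Z_\pm}{1-Z_\pm},\quad\Omega_\pm=\frac{1-\chi IJ}{1-Z_\pm}.
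\end{equation}
As $r$ increases each invariant relaxes toward the other, so (\ref{side}) obeys a maximum principle. Notice also that $\Omega_\pm=1$ when $I=J$.

\section{Analytical results}

\subsection{Weak field regime}

We say that a solution \emph{disperses} if it is smooth and hyperbolic with $2m/r<1$ for all $t\ge0$, if $\|U\|_{H^s}$ is bounded, and if
\begin{equation}\label{disp}
|U|+|\nabla U|\le Ct^{-9/10}\jb r^{-1}\qquad\text{for }t\ge1,\ r\le t/4 .
\end{equation}
Put $\mu(t)=\sup_r(|U|+|\nabla U|)$. For a dispersing solution (\ref{strauss}) gives $\mu\to0$. By appendix~\ref{app:con}, $a$ and $N$ then tend uniformly to $1$. Every outgoing radial light ray reaches infinity, and there is no black hole.

We first show that dispersion is stable, however strong the field was at early times. For the canonical scalar field, a theorem of this kind without symmetry is due to Luk and Oh \cite{LO}.

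\begin{proposition}\label{pr:stab}
Suppose that the data $U^0$ disperse for the coupling $\kappa_0\ge0$, and let $B>0$. There is $\delta>0$ such that all data with $\|U-U^0\|_{H^s}<\delta$ and $\sup r^2|U|\le B$ disperse for all $\kappa\ge0$ with $|\kappa-\kappa_0|<\delta$. The bounds are uniform.
\end{proposition}

\begin{proof}
Choose $M$ and $T_0\geq1$ so that the reference solution satisfies
\begin{equation}\label{boot}
\|U\|_{H^s}\le M,\qquad a\le M,\qquad|U|+|\nabla U|\le t^{-4/5}\jb r^{-1}\quad(t\ge T_0,\ r\le t/4)
\end{equation}
with the right-hand sides halved. For any $T_1$, if $\delta$ is small, the perturbed solution satisfies these bounds on $[0,T_1]$ with the factor $2/3$. We assume (\ref{boot}) on a longer interval and improve it for $t\ge T_1$. Constants depend on $M,T_0,B,\kappa_0$, but not on $T_1$.

By (\ref{strauss}) and (\ref{boot}), $\mu\le C\jb t^{-4/5}$. Appendix~\ref{app:con} gives
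\begin{equation}\label{metric}
\|\nabla a\|_{H^s}+\|a_t\|_{H^s}\le C,\quad\|\nabla N\|_{H^s}\le C\mu^{1/3},\quad|\nabla N|\le C\mu^{4/3},\quad|a-1|+|N-1|\le C\mu^{2/3}.
\end{equation}
For large $T_1$ this improves the bound on $a$, and hyperbolicity holds since $\mu$ is small.

Write (\ref{evo}) as $\partial_t\nabla\phi=\nabla(N\Pi)$ and $\Pi_t=\nabla\cdot(N\nabla\phi)+\mathcal R$. Once the time derivatives of $U$ are eliminated, $\mathcal R$ is at least cubic in $(U,\nabla U)$ and affine in $\nabla U$, with coefficients controlled by (\ref{metric}). For small $U$ the system has a symmetrizer $1+O(|U|^2)$, which defines an energy $\mathcal E=(1+O(\mu^2))\|U\|_{H^s}^2$. The Moser product and commutator inequalities \cite{Majda} give
\begin{equation}\label{energy}
\dot{\mathcal E}\le C\bigl(\mu^2+\|\nabla N\|_{L^\infty}+\mu\|\nabla N\|_{H^s}\bigr)\le Ct^{-16/15}.
\end{equation}
Thus $\mathcal E(t)\le\mathcal E(T_1)+CT_1^{-1/15}$, which improves the first bound in (\ref{boot}).

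For the last bound, extend $\phi,\Pi,N,\mathcal R$ as even functions of $x\in\mathbb R$, with $r=|x|$ and $\Phi=\phi_x$. The function $W=x\Pi-(x\phi)_x$ satisfies
\begin{equation}\label{W}
W_t+NW_x=xN_x(\Phi-\Pi)+x\mathcal R .
\end{equation}
Take $t\ge T_1$ and $|x|\le t/2$, and follow the curve $\dd x/\dd t'=N$ back to $t'=0$. By (\ref{metric}) it stays within $Ct^{7/15}$ of the line $x-t+t'$. In particular $r\ge t/5$ on it when $t'\le t/4$. Each point of the curve therefore falls in one of two cases.
\begin{itemize}
\item $r\ge t/16$. Then (\ref{strauss}) and (\ref{con}) bound the right-hand side of (\ref{W}) by $Cr^{-2}\le Ct^{-2}$.
\item $t'\ge t/4$ and $r\le t'/4$. Then (\ref{boot}) gives $m\le Ct^{-8/5}r$, and the right-hand side is at most $Ct^{-12/5}$.
\end{itemize}
At the foot of the curve $|W|\le CB/t$. Hence $|W|\le C/t$ for $|x|\le t/2$. Since $W$ is bounded in $C^{20}$ by (\ref{strauss}), interpolation gives $\|W\|_{C^2}\le Ct^{-9/10}$ on that interval.

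The odd part of $W$ is $x\Pi$. Its even part $W_e$ gives $\phi(x)=-\int_0^1W_e(\lambda x)\,\dd\lambda$ and $x\Phi=-W_e-\phi$. It follows that $|U|+|\nabla U|\le C\jb r^{-1}\|W\|_{C^2}$. This is (\ref{disp}), and it improves (\ref{boot}) when $T_1$ is large.
\end{proof}

\subsection{Strong field regime}

We now construct dispersing solutions that start without a sonic horizon and later form one. We take $\kappa=0$ and write $u=t-r$.

A thin outgoing pulse can have $Z_-$ close to $1$ and still disperse, as for the short pulse data of \cite{Chr,MPY}. Left alone, however, it weakens as it expands. To push $Z_-$ above $1$ we make it cross an ingoing wave with a slope of order one. Such a wave would normally focus to a strong field at the center. We avoid this by choosing a rarefaction, which flattens on its way in. The proof uses the Riccati argument of Lax \cite{Lax} and the preservation of rarefaction, which was exploited for radial gas flows in \cite{CEHS}. Here we apply both to the evolution in $r$.

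\begin{lemma}\label{le:in}
For every small $\eta>0$ there is a smooth flat solution, defined for all $t$ on a neighborhood of the ball $r\le1$, that vanishes for $u\ge4$ and satisfies $0\le J\le I\le\eta$. On $r=1$ it satisfies
\begin{equation}\label{cyl}
0\le-I_t\le C\eta,\qquad0\le-J_t\le1,\qquad J_t(10\eta,1)=-1,
\end{equation}
with $C$ independent of $\eta$.
\end{lemma}

\begin{proof}
Fix a smooth non-increasing function $f$, equal to $1$ for $t\le-1$ and to $0$ for $t\ge0$. We solve (\ref{side}) outward from $I=J=\eta f(t)$ at the center. The maximum principle gives $0\le I,J\le\eta$. For $P=-I_t$ and $Q=-J_t$, differentiation of (\ref{side}) gives
\begin{align}
\dd_+(rP)&=(\partial_I\tau_+)\,rP^2+O\bigl(|Q|+|I-J|/r\bigr)\,rP+(1+O(\eta))\,Q,\label{P}\\
\dd_-(rQ)&=-(\partial_J\tau_-)\,rQ^2+O\bigl(|P|+|I-J|/r\bigr)\,rQ+(1+O(\eta))\,P.\label{Q}
\end{align}
By (\ref{chi}), $\partial_I\tau_+\le0$ and $-\partial_J\tau_-\ge I^3$. The last terms have positive coefficients, so the inequalities $P,Q\ge0$ are preserved. Then
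\begin{equation}\label{diff}
\partial_r(I-J)+(\Omega_++\Omega_-)\frac{I-J}r=\tau_+P+\tau_-Q
\end{equation}
shows that $I\ge J$. Appendix~\ref{app:center} shows that a solution with these properties exists for $r\le1$, is smooth at the center, and has $P,Q\le C\eta$ there. It continues outward as long as $P$ and $Q$ are bounded. By finite speed of propagation it vanishes for $t\ge r$ and is constant for $t\le-1-2r$.

Besides (\ref{side}), we have
\begin{equation}
\dd_+J=\Omega_-\frac{I-J}r-(\tau_++\tau_-)Q,\qquad\dd_-I=-\Omega_+\frac{I-J}r+(\tau_++\tau_-)P .
\end{equation}
Integrate these four equations along the rays and use $0\le I,J\le\eta$. Along outgoing and ingoing rays respectively, we obtain
\begin{equation}\label{L1}
\int\Bigl(Q+\frac{I-J}r\Bigr)\dd r\le C\eta,\qquad\int\Bigl(P+\frac{I-J}r\Bigr)\dd r\le C\eta .
\end{equation}
Then (\ref{P}) and Gronwall's inequality give $rP\le C\eta$ wherever the solution exists.

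Suppose that $rQ<1$ at all radii, so that the solution exists for all $r$. Take an ingoing ray through a point near the center where $J>0$ and $Q>0$. Along it $J$ increases with $r$, so $I\ge J\ge c>0$. By (\ref{Q}) and (\ref{L1}), $rQ$ times a bounded integrating factor is a positive function $Y$ with $\dd_-Y\ge c'Y^2/r$, where $c'>0$. Such a function blows up at finite $r$, which is a contradiction.

There is therefore a first radius $R>1$ at which $\max_trQ=1$. The maximum is attained at a time $t_1\ge-3R$, and the solution extends slightly beyond $R$. Rescale $(t,r)$ by $R$ and translate $t_1/R$ to $10\eta$.
\end{proof}

We can now add the outgoing pulse.

\begin{proposition}\label{pr:flat}
There is a family of dispersing flat solutions, labelled by $A\in[\frac12,A_1]$ with $A_1<1$, that have $S>0$ at $t=0$. For $A=\frac12$ we have $S>0$ everywhere, and for $A=A_1$ we have $S<0$ somewhere. The data are continuous in $A$ in every $H^j$, and $r^2|U|$ is uniformly bounded on them.
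\end{proposition}

\begin{proof}
We keep the solution of Lemma~\ref{le:in} in $r\le1$ and extend it to $t\ge0$, $r\ge1$, for each $A\in[\frac12,1]$. Until the last step, constants are independent of $\eta$ and $A$.

\medskip\noindent\emph{The boundary value problem.}
Let $\zeta_0,\zeta_1,\zeta_2$ be a smooth partition of unity on $r\ge1$ with $|\zeta_i'|\le C/\eta$, such that
\[
\zeta_0=1\text{ near }r=1,\qquad\zeta_1=1\text{ on }[1+2\eta,1+12\eta],\qquad\zeta_2=1\text{ for }r\ge1+13\eta .
\]
Let $I_0(r)$ agree near $r=1$ with the inner value of $I(0,r)$, with $|I_0|+|I_0'|\le C\eta$. Let $\iota_A(J)$ be the root of $Z_-(\iota,J)=A$ close to $\sqrt{2A}$. On $r=1$ we prescribe the inner values of $I$ and $J$. On $t=0$ we impose
\begin{equation}\label{bc}
I=\zeta_0I_0+\zeta_1\iota_A(J)-\zeta_2J .
\end{equation}
As long as $J$ is small, this gives $Z_-\le A$ on $t=0$, with equality where $\zeta_1=1$.

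We evolve (\ref{RI}) in the variable $r-t/2$, which increases along $L_+$ and along $-L_-$ when $Z_+<1/3$ and $Z_-<3$. Both of these vectors enter the domain through $r=1$, and only $L_+$ enters through $t=0$. The boundary conditions are therefore the correct ones. They are compatible at the corner, because the inner solution satisfies them there. The solution vanishes for $u\ge4$, so it has compact support on each leaf. By the theory of quasilinear hyperbolic systems in one space dimension \cite{LY}, a unique smooth solution exists as long as it stays bounded in $C^1$ and the leaves and boundaries stay non-characteristic. It depends smoothly on $A$.

It thus suffices to improve the bootstrap assumptions
\begin{equation}\label{B}
r|I|\le\tfrac32,\quad r^2|J|\le\eta^{3/4},\quad r\!\int\!|I|\,\dd u\le\eta^{3/4},\quad r|D_+J|\le3,\quad r|D_-I|\le\eta^{-9/8}.
\end{equation}
The integral runs along the ingoing ray from the given point to its future end, on $r=1$ or on $u=4$.

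Under (\ref{B}) we have $Z_-\le\frac98+o(1)$ and $Z_+\le C\eta^{3/2}r^{-4}$, where $o(1)$ refers to $\eta\to0$. Since $L_+u=2Z_+$, the value of $u$ changes by $O(\eta^{3/2})$ along an outgoing ray. Since $L_-u=2$ and $L_-(t+r)=2Z_-$, the value of $t+r$ changes by $O(\eta^{3/4})$ along an ingoing ray. On the support $r\le t+r\le2r+4$. Hence $r$ changes by a bounded factor along an ingoing ray, and $u$ ranges over an interval of length at most $Cr$.

\medskip\noindent\emph{Amplitudes.}
We have $L_\pm\phi=(1+k\sigma)f_\pm$. For $\mathcal I=rI-\phi$ and $\mathcal J=rJ+\phi$, equation (\ref{RI}) then gives
\begin{equation}\label{cubic}
|L_+\mathcal I|+|L_-\mathcal J|\le C|IJ|(|I|+|J|),\qquad L_-(r\phi)=\mathcal I+O\bigl(I^2(|\phi|+r|J|)\bigr).
\end{equation}
On $r=1$ the quantities $\phi,\mathcal I,\mathcal J$ are $O(\eta)$. Integration along ingoing rays gives
\begin{equation}
|\phi|\le C\eta^{3/4}r^{-1},\qquad|\mathcal J|\le C\eta r^{-4}.
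\end{equation}
On $t=0$, condition (\ref{bc}) gives $\mathcal I=-\mathcal J$ for $r\ge1+13\eta$, and $|\mathcal I|\le\sqrt{2A}+C\eta^{3/4}$ for smaller $r$. Along outgoing rays $|L_+\mathcal I|\le C\eta^{3/4}r^{-4}(|\mathcal I|+|\phi|)$. By Gronwall's inequality,
\begin{equation}\label{Ical}
|\mathcal I|\le\bigl(\sqrt{2A}+C\eta^{3/4}\bigr)\mathbf 1_\Sigma+C\eta\jb u^{-4},\qquad\Sigma=\{-14\eta\le u+1\le\eta\}.
\end{equation}
So $\int|\mathcal I|\,\dd u\le C\eta$, and the second equation in (\ref{cubic}) gives $|r\phi|\le C\eta$. Therefore
\begin{equation}\label{amp}
r|I|\le\sqrt{2A}+C\eta^{3/4},\qquad r^2|J|\le C\eta,\qquad r\!\int\!|I|\,\dd u\le C\eta .
\end{equation}
This improves the first three assumptions.

\medskip\noindent\emph{Derivatives.}
From (\ref{RI}), $D_+I=g-Z_+D_-I$ and $D_-J=g-Z_-D_+J$. Under (\ref{B}) this gives
\[
|D_+I|\le C(|I|+|J|)+C\eta^{3/8}r^{-5},\qquad|D_-J|\le Cr^{-2}.
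\]
Applying $D_\mp$ to (\ref{RI}), we find
\begin{align}
L_+(rD_-I)&=(1-Z_++rg_I)D_-I+rg_JD_-J+g-(D_-Z_+)\,rD_-I,\label{dI}\\
L_-(rD_+J)&=(Z_--1+rg_J)D_+J+rg_ID_+I-g-(D_+Z_-)\,rD_+J .\label{dJ}
\end{align}
In (\ref{dI}) the first bracket is $O(|J|/r)$, and $|D_-Z_+|\le C|J|^3|D_-I|+C|J||D_-J|$. The right-hand side is therefore at most $C\eta^{-3/8}r^{-2}$. In (\ref{dJ}) the first bracket and $D_+Z_-$ are both $O(|I|)$. The right-hand side is therefore at most $C|I|+C\eta^{3/8}r^{-2}$.

On $r=1$, (\ref{side}) and (\ref{cyl}) give $D_+J=2J_t+O(\eta)$ and $D_-I=O(\eta)$. On $t=0$ we differentiate (\ref{bc}) and use $2I_r=g-(1+Z_+)D_-I$ and $2J_r=(1+Z_-)D_+J-g$. This gives $r|D_-I|\le C/\eta$. Integrating (\ref{dI}) and (\ref{dJ}), we conclude that
\begin{equation}\label{der}
r|D_-I|\le C/\eta,\qquad rD_+J\text{ changes by }O(\eta^{3/8})\text{ along each ingoing ray}.
\end{equation}
In particular $r|D_+J|\le2+o(1)$. The bootstrap closes, and the solution is global and hyperbolic.

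\medskip\noindent\emph{The sonic horizon.}
Since $Z_+$ is small, (\ref{SZ}) shows that $S$ has the sign of $1-Z_-$. For $A<1$ it is positive at $t=0$. For $A=\frac12$ it is positive everywhere, because (\ref{amp}) gives $Z_-\le\frac12+o(1)$.

Take $A=1$ and follow the ingoing ray through $(10\eta,1)$ to the past. By (\ref{Ical}), $I=O(\eta)$ on it until it enters $\Sigma$, which happens at $r=1+(\frac92+o(1))\eta$. During the remaining time its radius changes at a rate between $-\frac1{16}$ and $1$. It therefore meets $t=0$ in the interval $1+4\eta\le r\le1+10\eta$, where $Z_-\equiv1$. At that point
\[
I=\sqrt2+o(1),\qquad J=o(1),\qquad D_+I=-\sqrt2+o(1),\qquad D_+J=-2+o(1),
\]
the last value coming from (\ref{cyl}) and (\ref{der}). As $\partial_rZ_-=0$ there, (\ref{chi}) gives
\begin{equation}
\partial_tZ_-=D_+Z_-=I\,D_+I-\tfrac32I^3D_+J+o(1)=-2+6\sqrt2+o(1)>0 .
\end{equation}
So $Z_->1$ at some point with $t>0$. The same is true for some $A_1<1$, by continuity.

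\medskip\noindent\emph{Fall-off and dispersion.}
Now fix $\eta$. For $r\ge2$ we have $Z_\pm<\frac12$, and (\ref{bc}) says that $\phi_t=0$ at $t=0$. In this region the solution thus extends smoothly to $t<0$, with $\phi$ even in $t$. Let $b_j(r)=\sup_t\max(|\partial_t^jI|,|\partial_t^jJ|)$. We know that $b_0,b_1\le C/r$.

Apply $\partial_t^j$ to (\ref{side}). The linear terms $\pm\partial_t^j(J-I)/r$ cannot increase $b_j$. Since $\tau_\pm-1$ and $\Omega_\pm-1$ are at least quadratic, interpolation in $L^\infty$ bounds the other terms by $C_j(b_0b_1+b_0^2/r)b_j\le C_jr^{-2}b_j$. Every $b_j$ is therefore bounded. By (\ref{side}), so are all derivatives of $I$ and $J$.

At $t=0$ and $r\ge2$ we have $|U|\le C|J|\le Cr^{-2}$. Interpolation gives $|\nabla^jU|\le C_jr^{-7/4}$, uniformly in $A$. The data thus lie in every $H^j$ and are continuous in $A$ there.

Finally, the solution vanishes for $u\ge4$, which gives (\ref{disp}). It also gives $\mu\le C/\jb t$, by (\ref{B}). For $\kappa=0$ the energy inequality at late times is $\dot{\mathcal E}\le C\mu^2\mathcal E$, so $\|U\|_{H^s}$ is bounded.
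\end{proof}

\subsection{Critical regime}

Fix $\kappa\ge0$ and $T>0$. A smooth family of data $U_p$, $0\le p\le1$, is \emph{admissible} if
\begin{itemize}
\item all its solutions are smooth and hyperbolic for $0\le t\le T$, with $S>0$ at $t=0$ and at $t=T$;
\item on this time interval, $S>0$ everywhere for $p=0$ and $S<0$ somewhere for $p=1$.
\end{itemize}
We give families the $C^2$ topology in $p$, with values in the norm (\ref{norm}). Admissibility is then an open condition. The \emph{threshold} $p_*\in(0,1)$ is the smallest $p$ for which $S$ has a zero with $t\le T$. When a zero exists, $(t_S,r_S)$ denotes the earliest one.

A \emph{contact} is a point $(t,r,p)$ where $S=S_t=S_r=0$. Put $\Delta=S_{tt}S_{rr}-S_{tr}^2$. We call a family \emph{simple} if $S_p$, $\Delta$ and $S_{tr}$ are non-zero at every contact, and no two contacts have the same $(t,p)$.

\begin{theorem}\label{th:law}
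Simple families form an open and dense subset of the admissible families. For a simple family and small $\epsilon=p-p_*\ge0$, the first sonic horizon is unique, $t_S$ and $r_S$ are smooth functions of $\sqrt\epsilon$, and
\begin{equation}\label{law}
r_S=r_*+S_{tr}\sqrt{\frac{2|S_p|}{S_{rr}\Delta}}\;\epsilon^{1/2}+O(\epsilon),\qquad t_S=t_*-\sqrt{\frac{2|S_p|S_{rr}}\Delta}\;\epsilon^{1/2}+O(\epsilon).
\end{equation}
The derivatives are evaluated at the earliest zero $(t_*,r_*)$ of the threshold solution, and $r_*>0$. In particular $\gamma=1/2$.
\end{theorem}

\begin{proof}
The zeros of $S$ form a compact set. They avoid the center, because $w\ne0$ on them.

\medskip\noindent\emph{The expansion.}
At $p=p_*$ we have $S\ge0$, so every zero is a contact. For a simple family these zeros are finite in number, occur at distinct times, and have positive definite Hessian. Also $S_p<0$ at each of them, since $S>0$ for $p<p_*$. For small $\epsilon$ all zeros of $S$ lie near these points, and we consider the earliest.

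Near it, solve $S_r=0$ for $r=\bar r(t,p)$, so that $\bar r_t=-S_{tr}/S_{rr}$. The local minimum of $S$ on a slice is $F(t,p)=S(t,\bar r,p)$. At the contact,
\[
F=F_t=0,\qquad F_{tt}=\Delta/S_{rr},\qquad F_p=S_p .
\]
By the implicit function theorem, $F=0$ is equivalent to $\epsilon=(t-t_*)^2h(t)$, with $h$ smooth and $h(t_*)=\Delta/(2|S_p|S_{rr})$. The earlier root solves $(t-t_*)\sqrt{h(t)}=-\sqrt\epsilon$, and is smooth in $\sqrt\epsilon$. Substituting it in $\bar r$ gives (\ref{law}).

\medskip\noindent\emph{Variations of the data.}
Let $(t_0,r_0)$ be a zero of $S$ in one of the solutions. We claim that compactly supported variations of the initial data produce arbitrary first-order variations of
\[
\mathcal V=(S,S_t,S_r,S_{tr})(t_0,r_0)\in\mathbb R^4 .
\]
On the slice $t=t_0$ we may take $(v,w)$ as free data. Equations (\ref{con}) and (\ref{evo}) give
\begin{equation}
w_t=Nv_r+\dots,\qquad(1+3v^2-w^2)\,v_t=N(4vw\,v_r+Sw_r)+\dots,
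\end{equation}
where the dots are functions of $r,v,w,m,N$. Thus $\mathcal V$ depends only on $m(r_0)$, $N(r_0)$ and the radial 2-jet of $(v,w)$ at $r_0$. At $S=0$,
\begin{equation}
S_t=-6Nw\,\frac{1+2v^2}{1+4v^2}\,v_r+\dots,\qquad S_r=2vv_r-6ww_r,
\end{equation}
and $v_{rr}$ enters $S_{tr}$ with the same coefficient as $v_r$ enters $S_t$. The Jacobian of $\mathcal V$ with respect to $(w,v_r,w_r,v_{rr})$ is therefore triangular. Its diagonal entries are non-zero because $w\ne0$.

Any variation of the 2-jet is realized by a bounded variation of $(v,w)$ supported in an arbitrarily short interval. Its effect on $m(r_0)$ and $N(r_0)$ is then arbitrarily small. So variations on the slice $t=t_0$ span $\mathbb R^4$. We evolve four of them back to $t=0$ with the linearized equations, and approximate the results in $H^s$ by compactly supported data. This proves the claim.

\medskip\noindent\emph{Genericity.}
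The set of contacts is compact. We can therefore choose finitely many variations $V_i$ such that, for the data $U_p+\sum\vartheta_iV_i$ with small $\vartheta$, the map $(t,r,p,\vartheta)\mapsto(S,S_t,S_r,S_{tr})$ is a submersion near all contacts. By the parametric transversality theorem \cite{GP}, for almost every small $\vartheta$ zero is a regular value of both
\[
(t,r,p)\mapsto(S,S_t,S_r)\qquad\text{and}\qquad(t,r,p)\mapsto(S,S_t,S_r,S_{tr}).
\]
The Jacobian of the first map at a contact is $S_p\Delta$, which is thus non-zero. The second map goes from three dimensions to four, so it has no zero. Hence $S_{tr}\ne0$ at every contact.

The contacts are now finite in number. Under a variation of the data, each one moves by $\delta p=-\delta S/S_p$. If two of them share $(t,p)$, we vary $(v,w)$ on that slice near only one of the two, and transfer the variation to $t=0$ as above. This separates their values of $p$. Finitely many such steps give a simple family, which proves density. Openness follows from compactness, the implicit function theorem and the continuous dependence of $S$ in $C^2$.
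\end{proof}

A fit over a finite range of $\epsilon$ need not return exactly $1/2$. Writing $r_S-r_*=c_1\epsilon^{1/2}+c_2\epsilon+\dots$, the local slope is
\begin{equation}
\frac{\dd\ln|r_S-r_*|}{\dd\ln\epsilon}=\frac12+\frac{c_2}{2c_1}\,\epsilon^{1/2}+O(\epsilon).
\end{equation}
The value $0.51$ found in \cite{GR} is compatible with such a correction.

It remains to show that this threshold occurs in the self-gravitating theory, and to determine the fate of the solutions on both sides of it.

\begin{theorem}\label{th:exist}
For every $\beta>0$ and every sufficiently small $\ell>0$, the Einstein--K-essence system has a non-empty open set of admissible families with the following properties.
\begin{enumerate}
\item Every solution in the family disperses, including the threshold solution. In particular it stays hyperbolic and contains no black hole.
\item For $p<p_*$ no sonic horizon forms at any time.
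\item For $p$ slightly above $p_*$ a sonic horizon forms, obeys (\ref{law}), and later disappears.
\item In physical units $r_*\le C\ell$, and the ADM mass is at most $C\ell^3/\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
The data of Proposition~\ref{pr:flat} form a compact curve in $H^s$, with $r^2|U|\le B/2$ for some $B$. Apply Proposition~\ref{pr:stab} with $\kappa_0=0$ at each of its points. By compactness there is $\delta>0$ such that all data within $H^s$ distance $\delta$ of the curve and with $r^2|U|\le B$ disperse for $\kappa<\delta$, with uniform bounds. Hence there is $T$ such that all these solutions have $S>\frac12$ for $t\ge T$, and also for $r\ge T$.

Mollify the curve in $A$ and reparametrize it by $p\in[0,1]$. If the mollification is fine enough and $\kappa$ is small enough, continuous dependence on $[0,T]$ preserves the three sign properties of Proposition~\ref{pr:flat}. We obtain an admissible family, and all nearby families are admissible and disperse. By Theorem~\ref{th:law}, the simple ones among them form a non-empty open set. This proves the first three statements. In rescaled units $r_*\le T$ and $m\le C\kappa$, and (\ref{kappa}) gives the fourth.
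\end{proof}

In these examples it is the ingoing sound speed that vanishes on the horizon. Reversing time on $[0,T]$ preserves simplicity and exchanges the two families of rays. So (\ref{law}) also occurs for horizons that trap outgoing sound, formed by the collapse of an incoming wave. Since $T$ can be taken as large as we wish, that wave can be arbitrarily weak initially. For the reversed families we make no claim beyond the interval $[0,T]$.

\section{Conclusions}

We have shown that the exponent of sonic horizon formation in the model $K=X+\beta X^2$ is exactly $1/2$ for generic families that are smooth and hyperbolic across the threshold. It is independent of $\beta$ and of the data because it describes a non-degenerate minimum of $\tilde g^{rr}$ passing through zero. No special critical solution is involved. The solutions depend smoothly on $p$ through $p_*$, and the formation time tends to a finite limit, so such a transition is not of type I.

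We have also constructed open sets of asymptotically flat families that realize this threshold and disperse on both sides of it. A sonic horizon therefore need not announce a black hole or a loss of hyperbolicity. The radius $r_*$ is set by the data, and $\beta$ imposes no positive lower bound on it.

The hypotheses of Theorem~\ref{th:law} have not been verified for the two time-symmetric families of \cite{GR}, and the perturbations used to prove density are not restricted to be time-symmetric. The theorem does not cover a threshold solution that forms a shock first, or one whose first sonic point has $\Pi=0$, where hyperbolicity fails by (\ref{S}). If the families of \cite{GR} are admissible near their threshold, then the loss of hyperbolicity seen just after horizon formation must set in at a strictly larger amplitude. This statement and the coefficients in (\ref{law}) could both be tested numerically.

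\appendix
\section{Estimates for the constraints}\label{app:con}

We prove (\ref{metric}) for a hyperbolic solution, assuming bounds on $\|U\|_{H^s}$ and $\kappa$. Since $\rho\ge0$ we have $a\ge1$, and so $\rho\le C|U|^2$. Thus $m\le C\min(1,r^3\mu^2)$ and $2m/r\le C\mu^{2/3}$. In particular $a$ is close to $1$ when $\mu$ is small. In what follows we also assume a bound on $a$.

Let $\mathbf x$ be the position vector and $\mathbf m=m\mathbf x/r^3$. The bound on $m$ gives $|\mathbf m|\le C\mu^{4/3}$ and $\|\mathbf m\|_{L^2}\le C\mu^{1/3}$. The field $\mathbf m$ is curl free with divergence $\kappa\rho$, so $\|\nabla\mathbf m\|_{H^j}\le C\|\rho\|_{H^j}$. Equations (\ref{con}) and (\ref{evo}) give
\begin{equation}
\nabla a^{-2}=2\mathbf m-2\kappa\rho\,\mathbf x,\qquad\nabla\ln N=a^2\bigl(2\mathbf m-\tfrac\kappa2\sigma^2\mathbf x\bigr),\qquad a_t=\kappa aN(1+\sigma)\,\Pi\,\mathbf x\cdot\nabla\phi .
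\end{equation}
Together with $|U|\le C\min(\mu,1/r)$, the second equation gives $|N-1|\le C\mu^{2/3}$ and $|\nabla N|\le C\mu^{4/3}$.

The density $\rho$ is a polynomial in $U$ and $a^{-2}$, at least quadratic in $U$. In each term of a derivative of $\rho\,\mathbf x$ of order $j\le s$, one factor $U$ carries at most $s/2$ derivatives. By (\ref{strauss}) it absorbs the weight $\mathbf x$. The other factors involve at most $j$ derivatives of $a^{-2}$. Induction on $j$ therefore gives $\|\nabla a\|_{H^s}\le C$.

The Moser inequality now gives $\|\rho\|_{H^{s-1}}\le C\mu$, so $\|\mathbf m\|_{H^s}\le C\mu^{1/3}$. In a derivative of $\sigma^2\mathbf x$, at least two factors $U$ carry at most $s/2$ derivatives. One absorbs the weight, and the other is bounded by $C\mu^{9/20}$ by interpolation with (\ref{strauss}). Hence $\|\nabla N\|_{H^s}\le C\mu^{1/3}$. The bound on $a_t$ follows in the same way.

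\section{The solution near the center}\label{app:center}

For $\delta>0$, solve (\ref{side}) outward from $r=\delta$ with $I=J=\eta f(t)$. The sign arguments in the proof of Lemma~\ref{le:in} apply to this regular problem, and give $0\le J\le I\le\eta$ and $P,Q\ge0$. Let $n_j(r)$ be the supremum of $|\partial_t^lI|$ and $|\partial_t^lJ|$ over $1\le l\le j$, all times, and all radii between $\delta$ and $r$.

Equation (\ref{diff}) has a damping term and zero initial value. Differentiating it in $t$ and arguing by induction, we get
\begin{equation}\label{vanish}
|I-J|\le Cr\,n_1,\qquad|\partial_t^j(I-J)|\le C(n_j)\,r\,(1+n_{j+1}).
\end{equation}
Now apply $\partial_t^j$ to (\ref{side}). The terms $\pm\Omega_\pm\partial_t^j(J-I)/r$ cannot increase the maximum. By (\ref{vanish}), all other terms are bounded by $Cn_1^2$ if $j=1$, and by $C(n_{j-1})(1+n_j)$ if $j\ge2$. Since $n_1(\delta)\le C\eta$, for small $\eta$ the solution reaches $r=1$ with $n_1\le C\eta$. Every $n_j$ is bounded independently of $\delta$. By (\ref{side}) and (\ref{vanish}), so is the radial derivative of each time derivative.

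A subsequence therefore converges as $\delta\to0$. The limit solves (\ref{side}), has the same sign properties, and equals $\eta f$ at $r=0$. All its time derivatives are Lipschitz up to the center. The flat field equations give
\begin{equation}
(1+\sigma)w=r\int_0^1\lambda^2\,\partial_t[(1+\sigma)v](t,\lambda r)\,\dd\lambda,\qquad v=v(t,0)+\int_0^rw_t\,\dd r' .
\end{equation}
Extend $v$ as an even function of $r$ and $w$ as an odd one. For small fields the pair $(v,(1+\sigma)w)$ determines $(v,w)$ smoothly, and each use of these formulas gains one radial derivative. The extensions are thus smooth, and so is $\phi$ as a function on spacetime.

\end{document}
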